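\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\KK{\mathbf{K}}
\newcommand\pp{\mathbf{p}}
\newcommand\eps{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\dg}{\rightsquigarrow}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
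\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Okounkov bodies and non-openness of nefness]{Okounkov bodies and non-openness of nefness\\ for integral curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Okounkov body, nef cycle class, movable curve, pseudoeffective cone, family of varieties}

\begin{abstract}
We show that nefness of an integral curve class is not an open condition in smooth families of complex projective varieties. More precisely, we construct a family of rational threefolds over a curve, with an integral curve class that fails to be nef exactly over a countable dense subset of the base. The same then happens for cycle classes of every codimension $2\leq p\leq n-1$ on $n$-folds. Our class is a multiple of the square of an irrational divisor class defined over a cubic field. Its nefness on the very general fiber is proved by cutting and shearing Okounkov bodies.
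\end{abstract}

\maketitle

\section{Introduction}

The Okounkov body of Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK} translates asymptotic questions about a big divisor into convex geometry. Much less is understood on the boundary of the pseudoeffective cone. Choi--Park--Won \cite{CPW} showed that an abundant divisor still behaves well there: thanks to its Iitaka fibration, the Okounkov bodies built from its sections depend only on its numerical class, and they detect whether it is nef. In this paper, we use Okounkov bodies to study a part of the boundary which is not governed by any fibration, and we show that positivity behaves badly there in families.

\medskip

Let $\mc X\to T$ be a smooth projective family over an irreducible base. A line bundle which is ample on one fiber is ample over a Zariski open subset of $T$. If it is only nef on one fiber, then it is nef on the very general fiber (see \cite[Section 1.4]{pos}), and it is a long-standing problem whether nefness is in fact open. Langer \cite{Langer1, Langer2} showed that it is not in positive and in mixed characteristic, by examples which depend on the Frobenius morphism. Over $\CC$, Lesieutre \cite{Les} found an $\R$-divisor on the blow-up of $\PP^2$ at ten points which is nef on the very general fiber, but not over countably many divisors of the base. His class is an eigenvector of a Cremona transformation, and its irrationality is essential. We do not know of an example in the literature where a \emph{rational} class behaves in this way in characteristic zero.

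\medskip

The problem makes sense in every codimension. A cycle class of codimension $p$ is \emph{nef} if it has nonnegative degree on every subvariety of dimension $p$. The two cases at the center of birational geometry are divisors and curves. The nef curve classes form the dual of the pseudoeffective cone of divisors, and by \cite{BDPP} they are exactly the movable classes. Our main result solves the problem for curves.

\begin{theoremalpha}[=Theorem \ref{family}]\label{main1}
There are a smooth connected complex curve $T$, a smooth projective morphism $\mc X\to T$ whose fibers are rational threefolds, and a class $\gamma\in\CH^2(\mc X)$ such that the set
$$
\{t\in T \mid \text{the curve class $\gamma_t$ on $X_t$ is not nef}\}
$$
is countable and dense in $T$ for the Euclidean topology.
\end{theoremalpha}

Thus one linear inequality with integer coefficients holds for all effective divisors on the very general fiber, and it is violated somewhere over every disc in $T$. Taking products, we obtain the following.

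\begin{theoremalpha}[=Corollary \ref{allcodim}]\label{main2}
Let $n\geq 3$ and $2\leq p\leq n-1$. There is a smooth projective family of complex rational $n$-folds over a curve, with an integral cycle class of codimension $p$ which fails to be nef exactly over a countable dense subset of the base.
\end{theoremalpha}

Nefness is trivially open for $p=0$ and $p=n$. The only remaining case is $p=1$, that of line bundles, which includes curve classes on surfaces. We do not settle it.

\medskip

The starting point is Lesieutre's phenomenon. Let $D\subseteq\PP^2$ be a smooth cubic, and let $Y_\pp$ be the blow-up of $\PP^2$ at ten distinct points $\pp=(p_1,\ldots,p_{10})$ of $D$. We show that the nefness of certain irrational classes on $Y_\pp$ is detected by a single rational curve class on a threefold.

\begin{theoremalpha}[=Theorem \ref{criterion}]\label{main3}
There are a nonempty Zariski open set $U\subseteq D^{10}$, a smooth family of blow-ups $Z_\pp$ of $Y_\pp\times\PP^1$ over $U$, an integer $r$, and the following classes, with coefficients in $\Q(\sqrt[3]{2})$ independent of $\pp$:
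\begin{itemize}
\item divisor classes $N_1,\ldots,N_s$ of square zero on $Y_\pp$, each spanning an irrational ray;
\item a divisor class $\xi$ on the blow-up of $Z_\pp$ at $r$ points, such that $\xi^3=0$ and $\xi^2$ is a nonzero rational curve class.
\end{itemize}
For every $\pp\in U$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $N_1,\ldots,N_s$ are nef on $Y_\pp$.
\item[$(2)$] $\xi$ is not big for a very general choice of the $r$ points.
\item[$(3)$] $\xi^2$ is nef for some choice of the $r$ points.
\end{enumerate}
\end{theoremalpha}

It has been known since Pan--Shen \cite{PS} that Lesieutre's example makes volumes jump, and the description of curve classes as powers of divisor classes is the point of view of Lehmann--Xiao \cite{LX}. The new step is to make $\xi^2$ rational although $\xi$ is not. This amounts to solving a system of linear equations in positive rational numbers. We solve it by using the poles that appear when the intersection numbers are transported to a non-real embedding of $\Q(\sqrt[3]{2})$ (Proposition \ref{balance}).

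\medskip

The implication $(1)\Rightarrow(2)$ is a statement of Nagata type. For ample line bundles, such statements were recently proved by OpenAI \cite{OAI1, OAI2}; see the accounts of Ito \cite{Ito2} and Laface--Ugaglia \cite{LU}, and the tropical approach of Bruce \cite{Bruce}. These theorems do not apply directly, because our class is neither rational nor ample, so we adapt their method and give full proofs. The degeneration to Okounkov bodies goes back to Ito \cite{Ito1}, and the cutting argument to Dumnicki \cite{Dum}. The repeated compressions are taken from \cite{OAI2}, and the use of theta functions in Lemma \ref{shear} is modeled on OpenAI's proof of Nagata's conjecture (see \cite[Section 1]{Ito2}).

\medskip

Section \ref{prelimsec} contains the facts we need on volumes, Okounkov bodies, and the surfaces $Y_\pp$. In Section \ref{interpsec}, we solve an interpolation problem for certain prisms with real vertices. The class $\xi$ is constructed in Section \ref{constrsec}. We prove Theorem \ref{main3} in Section \ref{nefsec}, and Theorems \ref{main1} and \ref{main2} in Section \ref{famsec}.

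\section{Preliminaries}\label{prelimsec}

This section fixes the notation and describes the surfaces on which the construction is based.

\subsection{Conventions}
All varieties are defined over $\CC$. Divisor classes and curve classes are numerical classes with real coefficients, and we often use the same letter for a class and its pullback. A \emph{very general} point is one outside a countable union of proper Zariski closed subsets. A \emph{convex body} is a compact convex set with nonempty interior. For positive real numbers $a_1,\ldots,a_n$, we write
$$
\Delta(a_1,\ldots,a_n):=\Big\{u\in\R^n_{\geq 0}\ \Big|\ \sum u_i/a_i\leq 1\Big\}.
$$

\subsection{Volumes}\label{volsubsec}
The volume is a continuous function on divisor classes, positive exactly on the big cone \cite[Section 2.2]{pos}. We use the following standard facts.
\begin{enumerate}
\item[(V1)] If $M$ is a pseudoeffective class on a smooth projective surface, then $\vol(M)\geq M^2$, with equality if and only if $M$ is nef. Indeed, $\vol(M)=M^2-N^2$, where $N$ is the negative part of the Zariski decomposition.
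\item[(V2)] If $B_1,\ldots,B_r$ are the exceptional divisors over distinct points of a smooth projective threefold and $m_i\geq 0$, then $\vol(M-\sum m_iB_i)\geq\vol(M)-\sum m_i^3$. This follows by counting conditions.
\item[(V3)] If $M$ is a nef and big class on a smooth projective threefold and $V$ is any divisor class, then $\vol(M+\eps V)=M^3+3\eps M^2\cdot V+o(\eps)$ as $\eps\to0$ \cite[Theorem A]{BFJ}.
\end{enumerate}

\subsection{Okounkov bodies}
Let $Y$ be a smooth projective surface with a flag $Y_\bullet\colon Y\supseteq C\supseteq\{y\}$, where $C$ is a smooth irreducible curve. For an effective $\R$-divisor $\Gamma$, put
$$
\nu_1:=\ord_C\Gamma,\qquad \nu_2:=\ord_y\big((\Gamma-\nu_1C)|_C\big),\qquad \nu_{Y_\bullet}(\Gamma):=(\nu_1,\nu_2).
$$
The \emph{Okounkov body} $\Delta_{Y_\bullet}(L)$ of a big class $L$ is the closure of the set of all $\nu_{Y_\bullet}(\Gamma)$ with $\Gamma\geq0$ and $\Gamma\equiv L$ (see \cite{LM}). In local coordinates $(z_1,z_2)$ at $y$ with $C=\{z_1=0\}$, the value of $\nu_{Y_\bullet}$ on the divisor of a section is the lexicographically least exponent of that section. If $L_1$ is a $\Q$-divisor and $L-L_1$ is ample, then the least exponent of any nonzero section of $kL_1$ lies in $k\Delta_{Y_\bullet}(L)$, since $L-L_1$ is represented by an effective divisor missing $y$.

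\subsection{Ten points on a cubic}\label{tensubsec}
Fix a smooth cubic $D\subseteq\PP^2$, with a flex as the origin of its group law. Let $Y=Y_\pp$ be the blow-up of $\PP^2$ at distinct points $p_1,\ldots,p_{10}\in D$, and let $H,E_1,\ldots,E_{10}$ be the usual basis of $\Pic(Y)$. The strict transform of the cubic, again denoted by $D$, has class $-K_Y=3H-\sum E_i$, and $D^2=-1$. Hence the lattice $\Lambda:=D^\perp\subseteq\Pic(Y)$ has signature $(1,9)$. Put
$$
\mc N:=\{M\in\Lambda_\R\mid M^2=0,\ M\cdot H>0\}.
$$
Since $D+E_{10}\in\mc N$, the rational points are dense in $\mc N$. The restriction map $\Lambda\to\Pic^0(D)=D$ sends $dH-\sum m_iE_i$ to $-\sum m_ip_i$. We call $\pp$ \emph{independent} if the $p_i$ are linearly independent over $\Z$. In that case the restriction map is injective.

The results of this subsection are essentially known (cf.\ \cite{Les}). We include the short proofs.

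\begin{lemma}\label{generic}
Suppose that $\pp$ is independent.
\begin{enumerate}
\item[$(1)$] Every class in $\mc N$ is nef.
\item[$(2)$] If $A\in\mc N$ is a primitive vector of $\Lambda$, then $A-D$ is the class of a $(-1)$-curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\neq D$ be an irreducible curve. Then $C\cdot D>0$, since otherwise $C$ would be a nonzero class of $\Lambda$ with trivial restriction to $D$. If $C^2<0$, then $C$ is a $(-1)$-curve by adjunction, and $C+D\in\mc N$.

(1) Let $M\in\mc N$, so that $M\cdot D=0$. By the Hodge index theorem, $M\cdot C\geq0$ if $C^2\geq0$, and $M\cdot C=M\cdot(C+D)\geq0$ if $C^2<0$.

(2) We have $\chi(A-D)=1$ and $h^2(A-D)=h^0(-A)=0$, so $A-D$ is the class of an effective divisor. This divisor has a component $C\neq D$, because $(A-D)\cdot D=1$. Since $A$ is nef and $A\cdot(A-D)=0$, we get $A\cdot C=0$. As $C\cdot D>0$, the class $C$ is not proportional to $A$, so $C^2<0$. Then $C+D\in\mc N$ is orthogonal to $A$, and hence $C+D=nA$ for an integer $n\geq1$. The class $A-D-C=(1-n)A$ is effective, so $n=1$.
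\end{proof}

\begin{lemma}\label{effroot}
Let $\alpha\in\Lambda$ satisfy $\alpha^2=-2$ and $\alpha\cdot H>0$. If $\alpha|_D$ is trivial, then $\alpha$ is effective.
\end{lemma}

\begin{proof}
We have $\chi(\alpha)=0$ and $h^2(\alpha)=0$. Since $h^2(\alpha-D)=h^0(-\alpha)=0$, the group $H^1(Y,\alpha)$ surjects onto $H^1(D,\mc O_D)\neq0$. Thus $h^0(\alpha)=h^1(\alpha)>0$.
\end{proof}

\begin{lemma}\label{manyroots}
If $N\in\mc N$ spans an irrational ray, then there are infinitely many $\alpha\in\Lambda$ with $\alpha^2=-2$, $\alpha\cdot H>0$, and $N\cdot\alpha<0$.
\end{lemma}

\begin{proof}
The classes $\alpha_0=H-E_1-E_2-E_3$ and $\alpha_i=E_i-E_{i+1}$ for $1\leq i\leq 9$ are the simple roots of a Coxeter group which acts on $\Lambda$ and preserves $\mc N$. All but finitely many positive roots satisfy $\alpha\cdot H>0$. Suppose that $N$ is negative on only finitely many positive roots. The reflection in $\alpha_i$ permutes the positive roots other than $\alpha_i$ \cite[Section 5.6]{Hum}, so it lowers this finite number by one whenever $N\cdot\alpha_i<0$. We may therefore assume that $N\cdot\alpha_i\geq0$ for all $i$.

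Write $N=dH-\sum m_iE_i$. Then $m_1\geq\cdots\geq m_{10}$, $d\geq m_1+m_2+m_3$, and $\sum m_i=3d$. It follows that $m_{10}\geq0$ and $m_3>0$. In the identity
$$
0=N^2=d(d-m_1-m_2-m_3)+\sum_{i=1}^2(d-m_i)(m_i-m_3)+\sum_{i=4}^{10}m_i(m_3-m_i),
$$
every term is nonnegative, hence zero. So each $m_i$ is $0$ or $d/3$, and the ray of $N$ is rational. This is a contradiction.
\end{proof}

\section{Interpolation on convex bodies}\label{interpsec}

In this section, we bound the multiplicities at general points of Laurent polynomials whose exponents lie in a prism over a trapezoid (Proposition \ref{prism}). The vertices of all polytopes are allowed to be arbitrary real points.

\subsection{Compressing and cutting}
Let $W$ be a finite-dimensional space of holomorphic sections of a line bundle on a connected complex manifold $\Omega$. We denote by $\mu_r(W)$ the largest integer $n\geq 0$ such that, for every $r$ points of $\Omega$, some nonzero element of $W$ vanishes to order at least $n$ at all of them. We put $\mu_r(0):=0$. Thus $n>\mu_r(W)$ means that $W$ injects into the space of jets of order less than $n$ at some $r$-tuple of points.

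Injectivity is the nonvanishing of a minor, and this has two consequences. First, if it holds for one $r$-tuple, then it holds outside a proper analytic subset of $\Omega^r$. Hence $\mu_r(W)$ does not change when we restrict $W$ to a nonempty connected open subset. Second, suppose that spaces $W_\tau$ have bases which converge locally uniformly, as $\tau\to0$, to linearly independent elements of a space $W_0$. Then
\begin{equation}\label{semicont}
\mu_r(W_\tau)\leq\mu_r(W_0)\quad\text{for all sufficiently small $\tau$.}
\end{equation}

\begin{definition}
For a bounded set $S\subseteq\R^3$, let $\mc M(S)$ be the space of functions on $(\CC^*)^3$ spanned by the monomials $z^u$ with $u\in S\cap\Z^3$. For a convex body $P\subseteq\R^3$, put
$$
\mu_r(P):=\limsup_{k\in\R,\ k\to\infty}\frac{\mu_r(\mc M(kP))}{k}.
$$
We write $P\dg P'$ if $\mu_r(P)\leq\mu_r(P')$ for all $r$.
\end{definition}

The number $\mu_r(P)$ is invariant under $\mathrm{GL}_3(\Z)$. It is also invariant under real translations: if $k_0P$ contains a unit cube, then every translate of $kP$ can be moved into $(k+k_0)P$ by a lattice vector. Since the multiplicity of a polynomial is at most its degree, we have
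\begin{equation}\label{ball}
\mu_1(\Delta(m,m,m))\leq m.
\end{equation}

The \emph{$u_i$-compression} of $P$ is obtained by sliding each chord of $P$ parallel to the $u_i$-axis along its line until its lower end lies on $\{u_i=0\}$. It is a convex body of the same volume.

\begin{lemma}\label{moves}
Let $P\subseteq\R^3$ be a convex body.
\begin{enumerate}
\item[$(1)$] If $P'$ is a compression of $P$, then $P\dg P'$.
\item[$(2)$] If a plane cuts $P$ into convex bodies $P_1$ and $P_2$, then
$$\mu_{r_1+r_2}(P)\leq\max\{\mu_{r_1}(P_1),\mu_{r_2}(P_2)\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the $u_1$-compression. The monomials on one chord of $kP$ span a space with a basis $z_1^a(z_1-1)^iz_2^{u_2}z_3^{u_3}$, $0\leq i\leq d$, where $d$ is at most the length of the chord. Substitute $z_1=1+\tau w$ and divide by $\tau^i$. As $\tau\to0$, these functions converge to $w^iz_2^{u_2}z_3^{u_3}\in\mc M(kP')$. Now apply (\ref{semicont}).

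(2) Put $S_1:=kP_1\cap\Z^3$ and $S_2:=(kP\cap\Z^3)\setminus S_1$. There are $\lambda\in\R^3$ and $b_1<b_2$ such that $\langle\lambda,u\rangle\leq b_1$ on $S_1$ and $\langle\lambda,u\rangle\geq b_2$ on $S_2$. Let $n>\mu_{r_i}(\mc M(S_i))$ for $i=1,2$, and choose $r_i$ points at which $\mc M(S_i)$ injects into the jets of order less than $n$. Multiply the first $r_1$ points by $\tau^\lambda=(\tau^{\lambda_1},\tau^{\lambda_2},\tau^{\lambda_3})$, where $0<\tau<1$. Suppose that $f=f_1+f_2$, with $f_i\in\mc M(S_i)$, vanishes to order at least $n$ at the resulting $r_1+r_2$ points. Let $\|\cdot\|$ be the maximum norm on coefficients. The two injectivity assumptions give a constant $C$, independent of $\tau$ and $f$, such that
$$
\tau^{b_1}\|f_1\|\leq\|f_1(\tau^\lambda z)\|\leq C\|f_2(\tau^\lambda z)\|\leq C\tau^{b_2}\|f_2\|
\quad\text{and}\quad\|f_2\|\leq C\|f_1\|.
$$
For small $\tau$, this forces $f=0$.
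\end{proof}

\subsection{Shearing by a real parameter}
Fix $\ell>0$, and let $\lambda\colon[0,\ell]\to\R$ be either the constant $1$ or the function $1-u_3/\ell$. For a convex body $Q\subseteq\R^2$, put
$$
Q^\lambda:=\{(u_1,u_2,u_3)\mid 0\leq u_3\leq\ell,\ (u_1,u_2)\in\lambda(u_3)Q\}.
$$
This is a prism or a pyramid over $Q$. The operation $Q\mapsto Q^\lambda$ commutes with $\mathrm{GL}_2(\Z)$ and with the $u_1$- and $u_2$-compressions.

We consider two kinds of polygons $Q$, each with a number $h$ and an affine function $\varphi_1$:
\begin{itemize}
\item the triangle $\Delta(a,b)$, with $h:=ab/(2a+2b)$ and $\varphi_1(y):=a(1-y/h)$;
\item the trapezoid $T(a,b):=\{u\in\R^2_{\geq0}\mid u_2\leq b,\ u_1+u_2\leq a\}$ for $a>2b$, with $h:=b/2$ and $\varphi_1(y):=a-4y$.
\end{itemize}
In both cases, put $\varphi_2(y):=b(1-y/h)$. For $u\in\R^2_{\geq 0}$ and $y\geq0$, we then have
\begin{equation}\label{corner}
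u+(2y,2y)\in Q\quad\Longrightarrow\quad y\leq h,\quad u_1\leq\varphi_1(y),\quad u_2\leq\varphi_2(y).
\end{equation}
Define
$$
Q^\sharp:=\{u\in\R^2\mid 0\leq u_2\leq h,\ 0\leq u_1\leq2\varphi_1(u_2)+2\varphi_2(u_2)\}.
$$
This is a triangle in the first case and a trapezoid in the second. It has the same area as $Q$, and its base has length $2a+2b$. Let $S_\sigma(u_1,u_2):=(u_1+\sigma u_2,u_2)$.

\begin{lemma}\label{shear}
For every $\sigma\in\R$, there is a translate $Q'$ of $S_\sigma(Q^\sharp)$ such that $Q^\lambda\dg(Q')^\lambda$.
\end{lemma}

\begin{proof}
For $0<\rho<1/2$, put
$$
Q_\rho:=\{u\mid0\leq u_2\leq h,\ -2\rho\varphi_2(u_2)\leq u_1\leq2\varphi_1(u_2)+2(1-\rho)\varphi_2(u_2)\}.
$$
This is a translate of $S_\sigma(Q^\sharp)$ with $\sigma=2\rho b/h$. Since $b/h\geq2$, these values of $\sigma$ cover the interval $(0,2)$. Integral shears lie in $\mathrm{GL}_2(\Z)$, so it suffices to prove that $\mu_r(\mc M(kQ^\lambda))\leq\mu_r(\mc M(kQ_\rho^\lambda))$ for each $k$.

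\smallskip

\noindent\emph{Step 1: degeneration to an elliptic curve.}
For $0<q<1$, let $J:=\CC^*/q^\Z$, and let $o_1,o_2\in J$ be the classes of $1$ and $q^{-\rho}$. Choose functions $\psi_i$ on $J$ with polar divisors $2o_i$. These two divisors are not linearly equivalent, since $0<2\rho<1$. Hence $\psi=(\psi_1,\psi_2)$ maps $J$ birationally onto a curve of bidegree $(2,2)$ in $\PP^1\times\PP^1$. This curve misses $(\infty,\infty)$, so its affine equation $g(z_1,z_2)$ contains the monomial $z_1^2z_2^2$.

The space $\mc M(kQ^\lambda)$ is the direct sum, over the integers $0\leq l\leq k\ell$, of the spaces of all $f(z_1,z_2)z_3^l$ with $f$ supported in $k_lQ$, where $k_l:=k\lambda(l/k)$. Write a nonzero such $f$ as $g^jf'$ with $g\nmid f'$. Newton polygons add under multiplication, so $u+(2j,2j)\in k_lQ$ for every exponent $u$ of $f'$. By (\ref{corner}), we have $j\leq k_lh$, and $f'\circ\psi$ is a nonzero element of
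$$
V_{j,l}:=H^0(J,n_1o_1+n_2o_2),\qquad n_i:=2\lfloor k_l\varphi_i(j/k_l)\rfloor.
$$
Here $n_i:=0$ if $k_l=0$. Near a general point of $\{g=0\}$, take coordinates $(z,w)$, where $w=g$ and $z$ restricts to the coordinate of $\CC^*$. In each summand, choose a basis adapted to the filtration by powers of $g$, and replace $w$ by $\tau w$. Letting $\tau\to0$ in (\ref{semicont}), we obtain
$$
\mu_r(\mc M(kQ^\lambda))\leq\mu_r(W_q),\quad\text{where}\quad W_q:=\bigoplus_{j,l}V_{j,l}\,w^jz_3^l.
$$
This holds for every $q$, and the elements of $V_{j,l}$ are meromorphic functions of $z\in\CC^*$.

\smallskip

\noindent\emph{Step 2: the limit $q\to0$.}
Let $\vartheta(z):=\prod_{\nu\geq0}(1-q^\nu z)(1-q^{\nu+1}/z)$, so that $\vartheta(qz)=-\vartheta(z)/z$. Fix $j,l$, and put $n:=n_1+n_2$. If $n=0$, then $V_{j,l}=\CC$. Otherwise, for each of the $n$ integers $i$ with $0\leq i+\rho n_2<n$, put
$$
\Theta_i(z):=\sum_{\nu\in\Z}q^{\nu(i+\rho n_2)+n\nu(\nu-1)/2}\,z^{i+\nu n}.
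$$
Then $\Theta_i(qz)=q^{-\rho n_2}z^{-n}\Theta_i(z)$. Since $n$ is even, the functions
$$
\Theta_i(z)\,\vartheta(z)^{-n_1}\,\vartheta(q^\rho z)^{-n_2}
$$
are invariant under $z\mapsto qz$, and they form a basis of $V_{j,l}$. As $q\to0$, we have $\vartheta(z)\to1-z$ and $\vartheta(q^\rho z)\to1$, locally uniformly on $\CC^*$. Moreover $\Theta_i\to z^i$, except that $\Theta_i\to z^i+z^{i+n}$ when $i+\rho n_2=0$. Thus the basis converges to linearly independent elements of the span of the functions
$$
(1-z)^{-n_1}z^i,\qquad-\rho n_2\leq i\leq n_1+(1-\rho)n_2.
$$
If we replace $z$ by $\tau z$ and divide by $\tau^i$, then the latter functions converge to $z^i$ as $\tau\to0$. All the exponents $(i,j,l)$ which occur lie in $kQ_\rho^\lambda$. Two applications of (\ref{semicont}) give $\mu_r(W_q)\leq\mu_r(\mc M(kQ_\rho^\lambda))$ for small $q$, as required.
\end{proof}

\subsection{Prisms over trapezoids}
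We now combine the three operations.

\begin{lemma}\label{simplex}
If $ab\ell=rm^3$ and $0<4m\leq\min\{a,b,\ell\}$, then $\mu_r(\Delta(a,b,\ell))\leq m$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{shear} to the pyramid over $Q=\Delta(a,b)$, with $\sigma h=ab/m$. The triangle $S_\sigma(Q^\sharp)$ has vertices $(0,0)$, $(2a+2b,0)$, and $(ab/m,h)$, and we have $ab/m\geq2a+2b$. A $u_2$-compression followed by a $u_1$-compression turns any translate of it into $\Delta(ab/m,m)$. Hence $\Delta(a,b,\ell)\dg\Delta(ab/m,m,\ell)$. Since $ab/m\geq4m$, the same argument applies to the pair $(ab/m,\ell)$, and gives $\Delta(a,b,\ell)\dg\Delta(rm,m,m)$. The planes $u_1=i(m-u_2-u_3)$ for $0<i<r$ cut the last simplex into $r$ pieces, each with $u_1$-compression $\Delta(m,m,m)$. We conclude by Lemma \ref{moves} and (\ref{ball}).
\end{proof}

\begin{proposition}\label{prism}
Let $P=T(a,b)\times[0,\ell]$ with $a>2b$. For every sufficiently large multiple $r$ of $3$, we have
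$$
\mu_r(P)\leq\big(6\vol_{\R^3}(P)/r\big)^{1/3}.
$$
\end{proposition}

\begin{proof}
Let $Q=T(a,b)$, and choose $\sigma$ so that one diagonal of the trapezoid $S_\sigma(Q^\sharp)$ is parallel to the $u_2$-axis. The $u_2$-compression of this trapezoid is a triangle, and a further $u_1$-compression gives a right triangle $\Delta(a',b')$. By Lemma \ref{shear}, we get $P\dg\Delta(a',b')\times[0,\ell]$, where $3a'b'\ell=6\vol_{\R^3}(P)$.

Cut this prism into three pieces by the planes $u_3/\ell=u_1/a'$ and $u_3/\ell=u_1/a'+u_2/b'$. After a $u_3$-compression, the slice of each piece at height $u_3$ is a translate of $(1-u_3/\ell)\Delta(a',b')$. Two more compressions turn each piece into $\Delta(a',b',\ell)$. Hence $\mu_r(P)\leq\mu_{r/3}(\Delta(a',b',\ell))$ by Lemma \ref{moves}, and Lemma \ref{simplex} applies when $r$ is large.
\end{proof}

\section{An irrational divisor with rational square}\label{constrsec}

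In this section, we construct the classes $N_j$ and $\xi$ of Theorem \ref{main3}. We use the notation of Subsection \ref{tensubsec}.

\subsection{Cancelling the irrational parts}
Let $\theta:=\sqrt[3]{2}$ and $\KK:=\Q(\theta)\subseteq\R$. We write $x\mapsto x'$ for the embedding $\KK\to\CC$ with $\theta'=e^{2\pi i/3}\theta$, and also for the induced map $\Lambda_\KK\to\Lambda_\CC$. The intersection form is extended bilinearly to $\Lambda_\CC$. Put
$$
L:=(D+E_9)+(1+\theta^2+\theta^4)(D+E_{10})+\theta(E_1-E_2)+\theta^2(E_3-E_4)\in\Lambda_\KK.
$$
The classes $D+E_9$ and $D+E_{10}$ lie in $\mc N$ and have product $1$. Therefore $L^2=2$ and $L\cdot(D+E_{10})=1$. It follows that $L$ lies in the positive cone, so $L\cdot A>0$ for all $A\in\mc N$.

We also have $(\im L')^2=-\frac32(\theta^2+\theta^4)<-2$. From $(L')^2=2$, we get $\re L'\cdot\im L'=0$ and $(\re L')^2=2+(\im L')^2<0$. Thus
\begin{equation}\label{negdef}
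\Pi:=\R\re L'+\R\im L'\ \text{ is a negative definite plane in $\Lambda_\R$.}
\end{equation}

For $A\in\mc N$, define
$$
x(A):=\frac1{L\cdot A},\qquad N(A):=L-x(A)A.
$$
Then $N(A)^2=0$ and $N(A)\cdot L=1$, so $N(A)\in\mc N$. If $A$ is rational, then $N(A)\in\Lambda_\KK$ spans an irrational ray. Indeed, otherwise $A$ and $N(A)$ would span a hyperbolic plane defined over $\Q$ and containing $L$. This plane would contain $\Pi$, contrary to (\ref{negdef}).

The following proposition is the key point of the construction.

\begin{proposition}\label{balance}
There are primitive vectors $A_1,\ldots,A_s\in\Lambda\cap\mc N$, with $s\geq1$ and repetitions allowed, and an integer $e>3\sum_jx(A_j)$ such that
$$
R:=eL+\sum_{j=1}^sx(A_j)N(A_j)\in\Lambda_\Q.
$$
\end{proposition}

\begin{proof}
The numbers $\theta'-\theta$ and $(\theta')^2-\theta^2$ are linearly independent over $\R$. Hence $\delta(M):=M'-M$ induces an isomorphism of real vector spaces
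\begin{equation}\label{delta}
(\Lambda_\KK/\Lambda_\Q)\otimes_\Q\R\simeq\Lambda_\CC.
\end{equation}
For $A\in\mc N$ with $L'\cdot A\neq0$, put
$$
\Phi(A):=\frac{L'}{L'\cdot A}-\frac{A}{(L'\cdot A)^2}-x(A)N(A)\in\Lambda_\CC.
$$
If $A$ is rational, then $L'\cdot A=(L\cdot A)'\neq0$ and $\Phi(A)=\delta(x(A)N(A))$. Let $\mc C\subseteq\Lambda_\CC\times\R$ be the set of finite nonnegative combinations of $(0,1)$ and of the vectors $(\Phi(A),x(A))$ with $A\in\Lambda\cap\mc N$ primitive. We claim that
\begin{equation}\label{claim}
(-\delta(L),1/4)\in\mc C.
\end{equation}

Suppose not. Then some nonzero real linear form $(w,t)\mapsto\re(\eta\cdot w)+\kappa t$, with $\eta\in\Lambda_\CC$ and $\kappa\in\R$, is nonnegative on $\mc C$ and nonpositive at $(-\delta(L),1/4)$. If $\eta=0$, then $\kappa>0$, which is impossible. So it suffices to prove that $\eta=0$. Both $\Phi$ and $x$ are continuous and homogeneous of degree $-1$, and the rational points are dense in $\mc N$. Therefore
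\begin{equation}\label{ineq}
\re(\eta\cdot\Phi(A))+\kappa x(A)\geq0\quad\text{for all $A\in\mc N$ with $L'\cdot A\neq0$.}
\end{equation}

By (\ref{negdef}), the subspace $\Pi^\perp\subseteq\Lambda_\R$ has signature $(1,7)$, so it is spanned by $\Pi^\perp\cap\mc N$. Take any $A_0\in\Pi^\perp\cap\mc N$, and an isotropic vector $A_0^*\in\Pi^\perp$ with $A_0\cdot A_0^*=1$. For $z\in\CC$, let $w(z)\in\Pi$ be the vector with $L'\cdot w(z)=z$, and put
$$
A(z):=A_0+w(z)-\tfrac12w(z)^2A_0^*.
$$
For small $z$, we have $A(z)\in\mc N$ and $L'\cdot A(z)=z$. The terms $x(A(z))$ and $N(A(z))$ remain bounded as $z\to0$. By (\ref{ineq}), the function
\begin{equation}\label{pole}
\re\left(\frac{\eta\cdot L'}{z}-\frac{\eta\cdot A(z)}{z^2}\right)
\end{equation}
is bounded below near $z=0$. Looking at the term of order $|z|^{-2}$, we find that $\eta\cdot A_0=0$.

Since $A_0$ was arbitrary, $\eta$ is orthogonal to $\Pi^\perp$. Hence $\eta=aL'+b\overline{L'}$ for some $a,b\in\CC$, and $\eta\cdot A(z)=az+b\bar z$. For $z=|z|e^{i\phi}$, the function (\ref{pole}) becomes
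$$
|z|^{-1}\re\big((\eta\cdot L'-a)e^{-i\phi}-be^{-3i\phi}\big).
$$
This trigonometric polynomial must be nonnegative. It has mean zero, so it vanishes identically. Thus $b=0$ and $a=\eta\cdot L'=a(L')^2=2a$. We conclude that $\eta=0$, which proves (\ref{claim}).

By (\ref{claim}), there are finitely many primitive $A_j$ and real numbers $w_j>0$ with
$$
\delta(L)+\sum w_j\Phi(A_j)=0,\qquad\sum w_jx(A_j)\leq1/4.
$$
Through (\ref{delta}), the equality is a system of linear equations in the $w_j$ with rational coefficients. Its rational solutions are dense among the real ones, so there is a positive rational solution with $\sum w_jx(A_j)<1/3$. Let $e$ be a common denominator of the $w_j$, and list each $A_j$ exactly $ew_j$ times. The list is nonempty because $L\notin\Lambda_\Q$.
\end{proof}

\subsection{The numerical data}\label{datasubsec}
From now on, we fix $A_1,\ldots,A_s$, $e$, and $R$ as in Proposition \ref{balance}. We write
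$$
\ell_j:=L\cdot A_j,\qquad x_j:=1/\ell_j,\qquad N_j:=L-x_jA_j.
$$
Choose rational numbers $e_j>3x_j$ with $\sum e_j=e$, and put
$$
c_j:=\frac{e_j+x_j}2,\qquad c:=\sum_jc_j=\frac12\Big(e+\sum_jx_j\Big).
$$
Since $c_j>2x_j$, we may form the prisms $P_j:=T(c_j,x_j)\times[0,\ell_j]$. Their volumes are rational:
$$
6\vol_{\R^3}(P_j)=6\ell_j(c_jx_j-x_j^2/2)=3e_j.
$$
Let $m$ be the inverse of a sufficiently divisible positive integer. Then each $r_j:=3e_j/m^3$ is a large multiple of $3$. With $r:=\sum r_j$, Proposition \ref{prism} gives
\begin{equation}\label{packing}
\mu_{r_j}(P_j)\leq m\ \text{ for all $j$},\qquad rm^3=3e.
\end{equation}

\subsection{The threefolds}\label{threesubsec}
Fix an independent $\pp^0\in D^{10}$. By Lemma \ref{generic} (2), each $A_j-D$ is the class of a $(-1)$-curve on $Y_{\pp^0}$. The corresponding line bundle has $h^0=1$ and no higher cohomology. By cohomology and base change, these curves extend to smooth families of $(-1)$-curves $C_j\subseteq Y_\pp$ over a Zariski open neighborhood $U\subseteq D^{10}$ of $\pp^0$. For $\pp\in U$, we regard $A_j$ as the nodal curve $D+C_j$ on $Y=Y_\pp$. It is nef, because $A_j\cdot D=A_j\cdot C_j=0$.

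Choose distinct points $b_1,\ldots,b_s\in\CC\subseteq\PP^1$. Let $Z=Z_\pp$ be obtained from $Y\times\PP^1$ by blowing up the curves $C_j\times\{b_j\}$, and then the strict transforms of the curves $D\times\{b_j\}$. These rational threefolds form a smooth projective family over $U$.

Near its node, the curve $A_j\times\{b_j\}$ has the ideal $(t,uv)$, where $(t,u)$ is the ideal of $C_j\times\{b_j\}$. The first blow-up turns it into $(t)$ on one chart and $u\cdot(t/u,v)$ on the other. Hence this ideal pulls back to $\mc O_Z(-G_j)$, where $G_j$ is the sum of the two exceptional divisors over $b_j$. Let $F$ be the class of a fiber of $Z\to\PP^1$, and let $Y_j\simeq Y$ be the strict transform of $Y\times\{b_j\}$. Then
\begin{equation}\label{fiber}
F\equiv Y_j+G_j,\qquad G_j|_{Y_j}=A_j.
\end{equation}
Let $X\to Z$ be the blow-up at $r$ distinct points, with exceptional divisors $B_1,\ldots,B_r$. We define
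$$
\zeta:=L+cF-\sum_{j=1}^sx_jG_j\ \text{ on $Z$},\qquad\xi:=\zeta-m\sum_{i=1}^rB_i\ \text{ on $X$}.
$$

\begin{lemma}\label{square}
We have $\zeta^3=3e$ and $\xi^3=0$, and $\xi^2$ is a nonzero rational curve class.
\end{lemma}

\begin{proof}
Let $v=H^2$ be the class of a general curve $\{y\}\times\PP^1$, and let $v_j$ be the class of the exceptional curve over a general point of $C_j\times\{b_j\}$. The two components of $G_j$ map onto the curves $C_j$ and $D$ in $Y$. Hence
\begin{equation}\label{ruling}
M\cdot G_j=(M\cdot A_j)v_j\quad\text{for all $M\in\Lambda_\R$.}
\end{equation}
In particular, $A_j\cdot G_j=0$ and $L\cdot G_j=\ell_jv_j$. The equations of $A_j\times\PP^1$ and $Y\times\{b_j\}$ generate $\mc O_Z(-G_j)$, so $(A_j-G_j)\cdot(F-G_j)=0$. Since $F\cdot G_j=0$, this gives $G_j^2=-A_j\cdot F$. We also have $F^2=0$ and $G_i\cdot G_j=0$ for $i\neq j$. Finally,
$$
2cL-\sum_jx_j^2A_j=eL+\sum_jx_jN_j=R.
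$$
Therefore
\begin{equation}\label{zetasquare}
\zeta^2=2v-2\sum_jv_j+R\cdot F,
\end{equation}
and this class is rational. Since $\zeta\cdot v=c$, $\zeta\cdot v_j=x_j$, and $L\cdot R=2e+\sum x_j$, we get
$$
\zeta^3=2c-2\sum_jx_j+2e+\sum_jx_j=3e.
$$
It follows that $\xi^3=3e-rm^3=0$. The class $\xi^2=\zeta^2+m^2\sum B_i^2$ is rational, and $\xi^2\cdot B_i=m^2>0$.
\end{proof}

\section{Nefness via Okounkov bodies}\label{nefsec}

This section contains the proof of Theorem \ref{main3}. We fix $\pp\in U$ and keep the notation of Section \ref{constrsec}. We first treat the surfaces on which some $N_j$ is not nef.

\begin{proposition}\label{special}
If some $N_j$ is not nef on $Y$, then for every choice of the $r$ points, $\xi$ is big and $\xi^2$ is not nef.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{volbound}
\vol(\zeta)\geq3\Big(c-\sum_jx_j\Big)\vol(L)+3\sum_j\int_0^{x_j}\vol(L-uA_j)\,du.
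\end{equation}
Both sides are continuous in $L$, $c$, and the $x_j$, so in proving this we may replace them by nearby rational data. Let $k$ be sufficiently divisible. Expand $f\in H^0(Y,kL)\otimes\CC[t]_{\leq kc}$ as $\sum_if_{j,i}(t-b_j)^i$. It defines a section of $k\zeta$ if $f_{j,i}\in H^0(Y,kL-(kx_j-i)A_j)$ for all $j$ and all $i<kx_j$. Counting conditions, we obtain
$$
h^0(Z,k\zeta)\geq k\Big(c-\sum_jx_j\Big)h^0(Y,kL)+\sum_j\sum_{i=1}^{kx_j}h^0(Y,kL-iA_j).
$$
The terms of the inner sum do not increase with $i$, so we can bound it from below by means of any rational partition of $[0,x_j]$. Dividing by $k^3/6$, letting $k\to\infty$, and refining the partitions, we get (\ref{volbound}).

For $0\leq u\leq x_j$, the class $L-uA_j$ lies on the segment from $L$ to $N_j$. It is therefore in the closure of the positive cone, and hence pseudoeffective. By (V1), we have $\vol(L-uA_j)\geq2-2u\ell_j$. If $N_j$ is not nef, then this inequality is strict for all $u$ near $x_j$. Since $c>\sum x_j$, we obtain
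$$
\vol(\zeta)>6\Big(c-\sum_jx_j\Big)+3\sum_jx_j=3e=rm^3.
$$
By (V2), $\xi$ is big. A nonzero nef curve class is positive on the interior of the pseudoeffective cone. As $\xi^2\neq0$ and $\xi^2\cdot\xi=0$, the class $\xi^2$ is not nef.
\end{proof}

For the converse, we need the Okounkov bodies of $L$. For each $j$, choose a point $y_j\in C_j\setminus D$, and let $Y^j_\bullet$ be the flag $Y\supseteq C_j\supseteq\{y_j\}$.

\begin{lemma}\label{rectangle}
If $N_j$ is nef, then $\Delta_{Y^j_\bullet}(L)\subseteq[0,x_j]\times[0,\ell_j]$.
\end{lemma}

\begin{proof}
Let $\Gamma\equiv L$ be effective, with $\nu_{Y^j_\bullet}(\Gamma)=(\nu_1,\nu_2)$. Write $\Gamma=\nu_1C_j+aD+\Gamma_0$, where $\Gamma_0$ is effective and contains neither $C_j$ nor $D$. Since $N_j$ is nef, we have $1=N_j\cdot\Gamma\geq\nu_1N_j\cdot C_j=\nu_1\ell_j$. Thus $\nu_1\leq x_j$. From $0=\Gamma\cdot D\geq\nu_1-a$, we get $a\geq\nu_1$. Hence $\nu_2\leq\Gamma_0\cdot C_j=\ell_j+\nu_1-a\leq\ell_j$.
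\end{proof}

\begin{proposition}\label{notbig}
If all $N_j$ are nef on $Y$, then $\xi$ is not big for a very general choice of the $r$ points.
\end{proposition}

\begin{proof}
Let $L_1$ be a $\Q$-divisor class on $Y$ such that $L-L_1$ is ample, and let $k>0$ be an integer such that $kL_1$ is integral. Let $W_k$ be the space of all $f\in H^0(Y,kL_1)\otimes\CC[t]_{\leq kc}$ whose expansions $f=\sum_if_{j,i}(t-b_j)^i$ satisfy
$$
\ord_{C_j}f_{j,i}+i\geq kx_j\quad\text{for all $i$ and $j$.}
$$
This condition says that $f$ has multiplicity at least $kx_j$ along $C_j\times\{b_j\}$. Put
$$
W_{k,j}:=\bigoplus_{0\leq i\leq kc_j}\{g\in H^0(Y,kL_1)\mid\ord_{C_j}g+i\geq kx_j\}\,t^i.
$$
We regard all of these as spaces of sections on $Y\times\CC$.

\smallskip

\noindent\emph{Step 1: we have $\mu_r(W_k)\leq\max_j\mu_{r_j}(W_{k,j})$.}
Put $d_j:=\lfloor kc_j\rfloor$ and $T_jf:=\sum_{i\leq d_j}f_{j,i}t^i\in W_{k,j}$. Since $\sum(d_j+1)>kc$, the map $f\mapsto(T_jf)_j$ is injective on $W_k$. Let $n>\max_j\mu_{r_j}(W_{k,j})$. For each $j$, choose $r_j$ points $(y,t)$ at which $W_{k,j}$ injects into the jets of order less than $n$, and replace them by the points $(y,b_j+\tau t)$, where $0<\tau<1$. Suppose that $f\in W_k$ vanishes to order at least $n$ at all the resulting $r$ points. Fix norms on the finite-dimensional spaces involved. We have
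$$
f(y,b_j+\tau t)=(T_jf)(y,\tau t)+O(\tau^{d_j+1}\|f\|),
$$
and the first term on the right belongs to $W_{k,j}$. By injectivity, this term is itself $O(\tau^{d_j+1}\|f\|)$. Hence $\|T_jf\|=O(\tau\|f\|)$ for all $j$, so $\|f\|=O(\tau\|f\|)$. The constants do not depend on $f$ or $\tau$, and thus $f=0$ when $\tau$ is small.

\smallskip

\noindent\emph{Step 2: we have $\limsup_k\mu_{r_j}(W_{k,j})/k\leq m$.}
Take local coordinates $(z_1,z_2)$ at $y_j$ with $C_j=\{z_1=0\}$. In each summand of $W_{k,j}$, choose a basis with distinct lexicographically least exponents. Replace $(z_1,z_2)$ by $(\tau^dz_1,\tau z_2)$ for a large integer $d$. After normalization, the basis elements converge to their least monomials as $\tau\to0$. By Lemma \ref{rectangle} and (\ref{semicont}), we get $\mu_{r_j}(W_{k,j})\leq\mu_{r_j}(\mc M(k\widetilde P_j))$, where
$$
\widetilde P_j:=\{u\in[0,x_j]\times[0,\ell_j]\times[0,c_j]\mid u_1+u_3\geq x_j\}.
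$$
The map $u\mapsto(c_j-u_3,\,x_j-u_1,\,u_2)$ has its linear part in $\mathrm{GL}_3(\Z)$, and it takes $\widetilde P_j$ onto $P_j$. The assertion follows from (\ref{packing}).

\smallskip

\noindent\emph{Step 3: conclusion.}
Let $m_1>m$ be rational. By Steps 1 and 2, we have $\mu_r(W_k)<km_1$ for all large $k$. For such $k$, the $r$-tuples at which a nonzero element of $W_k$ vanishes to order at least $km_1$ form a proper Zariski closed subset of $(Y\times\CC)^r$. There are countably many triples $(L_1,m_1,k)$. Choose $r$ distinct points, away from the fibers over the $b_j$, such that the $r$-tuple lies in none of these subsets.

Suppose that $\xi$ is big. Since the big cone is open, there is a big rational class
$$
L_1+\tilde cF-\sum_j\tilde x_jG_j-m_1\sum_iB_i
$$
with $L-L_1$ ample, $\tilde c\leq c$, $\tilde x_j\geq x_j$, and $m_1>m$. For large and divisible $k$, a nonzero section of its $k$-th multiple is an element of $W_k$ vanishing to order at least $km_1$ at all $r$ points. This contradicts the choice of the points.
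\end{proof}

\begin{theorem}\label{criterion}
For every $\pp\in U$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $N_1,\ldots,N_s$ are nef on $Y_\pp$.
\item[$(2)$] $\xi$ is not big for a very general choice of the $r$ points.
\item[$(3)$] $\xi^2$ is nef for some choice of the $r$ points.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{special}, each of (2) and (3) implies (1). Proposition \ref{notbig} is the implication $(1)\Rightarrow(2)$. It remains to prove $(1)\Rightarrow(3)$.

Assume (1). Then $L=N_1+x_1A_1$ is nef. By (\ref{fiber}), we have
$$
\zeta\equiv L+\Big(c-\sum_jx_j\Big)F+\sum_jx_jY_j,\qquad\zeta|_{Y_j}=N_j.
$$
The first formula shows that $\zeta$ is nonnegative on every curve not contained in any $Y_j$, and the second takes care of the remaining curves. Thus $\zeta$ is nef, and it is big because $\zeta^3=3e>0$.

Choose the $r$ points so that $\xi$ is not big. Suppose that $\xi^2\cdot V<0$ for an effective divisor $V$ on $X$. Write $V\equiv V_0-\sum n_iB_i$, where $V_0$ is a class on $Z$. For small $\eps>0$, (V2) and (V3) give
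\begin{align*}
\vol(\xi-\eps V)&\geq\vol(\zeta-\eps V_0)-\sum_i(m-\eps n_i)^3\\
&=\zeta^3-rm^3-3\eps\Big(\zeta^2\cdot V_0-m^2\sum_in_i\Big)+o(\eps)\\
&=-3\eps\,\xi^2\cdot V+o(\eps)>0.
\end{align*}
Then $\xi=(\xi-\eps V)+\eps V$ is big, a contradiction. Hence $\xi^2$ is nef.
\end{proof}

\section{Nefness in families}\label{famsec}

We now let the ten points move, and deduce Theorems \ref{main1} and \ref{main2}.

\begin{theorem}\label{family}
There are a smooth connected curve $T$, a smooth projective morphism $\mc X\to T$ whose fibers are rational threefolds, and a class $\gamma\in\CH^2(\mc X)$ such that
$$
\Sigma:=\{t\in T\mid\gamma_t\text{ is not nef}\}
$$
is countable and dense in $T$ for the Euclidean topology.
\end{theorem}

\begin{proof}
Let $T_0\to U$ parametrize the ordered $r$-tuples of distinct points on the threefolds $Z_\pp$. It is a smooth irreducible quasi-projective variety, smooth over $U$, and the threefolds $X$ form a smooth projective family over it. The Picard group of each fiber is freely generated by $H$, $F$, the $E_i$, and the exceptional divisors of $X\to Y\times\PP^1$. All of these come from line bundles on the total space. By (\ref{ruling}) and (\ref{zetasquare}), the class $\xi^2$ is a quadratic polynomial in these generators, with rational coefficients independent of the fiber. Clearing denominators, we obtain an integral class $\gamma$ of codimension two which restricts to a fixed positive multiple of $\xi^2$ on every fiber.

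By Lemma \ref{generic} (1) and Theorem \ref{criterion}, there is a point $t_0\in T_0$ over $\pp^0$ such that $\gamma_{t_0}$ is nef. Let $\omega_i$ be the pullback of a nonzero invariant form on $D$ under the $i$-th projection $p_i\colon T_0\to D$. Choose ten further points of $T_0$, and at the $i$-th of them a tangent vector on which $\omega_i$ is nonzero and the other nine forms vanish. By Bertini's theorem, there is a smooth connected curve $T\subseteq T_0$ passing through $t_0$ and tangent to these vectors. The forms $\omega_1,\ldots,\omega_{10}$ are linearly independent on $T$. Let $\mc X\to T$ be the restriction of the family.

For each integral divisor class $M$ with $\gamma_t\cdot M<0$, the set of $t\in T$ with $h^0(X_t,M)>0$ is Zariski closed. It does not contain $t_0$, so it is finite. The set $\Sigma$ is the union of these sets, and hence it is countable.

To prove density, let $\Omega\subseteq T$ be a disc. Write $D=\CC/\Gamma$ for a lattice $\Gamma$, and lift the $p_i$ to holomorphic functions $\tilde p_i\colon\Omega\to\CC$. The ray of $N_1$ is irrational, so Lemma \ref{manyroots} gives distinct classes
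$$
\alpha_\nu=d_\nu H-\sum_im_{\nu,i}E_i\in\Lambda,\qquad\alpha_\nu^2=-2,\quad d_\nu>0,\quad N_1\cdot\alpha_\nu<0,
$$
for $\nu=1,2,\ldots$. The norms $M_\nu$ of the vectors $(m_{\nu,i})_i$ tend to infinity. After passing to a subsequence, the functions $M_\nu^{-1}\sum_im_{\nu,i}\tilde p_i$ converge locally uniformly to a nontrivial linear combination of the $\tilde p_i$. The limit is not constant, because the $\omega_i$ are linearly independent. By Rouch\'e's theorem, the images of these functions contain a fixed disc for all large $\nu$. Hence the images of $\sum_im_{\nu,i}\tilde p_i$ contain arbitrarily large discs, and one of them meets $\Gamma$.

We thus find $\nu$ and $t\in\Omega$ with $\sum_im_{\nu,i}p_i(t)=0$ in $D$. By Lemma \ref{effroot}, the class $\alpha_\nu$ is effective on $Y_{\pp(t)}$, so $N_1$ is not nef there. Proposition \ref{special} shows that $t\in\Sigma$.
\end{proof}

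\begin{corollary}\label{allcodim}
Let $n\geq3$ and $2\leq p\leq n-1$, and let $h$ be the hyperplane class on $\PP^{n-3}$. The integral class $\gamma_t\times h^{p-2}$ of codimension $p$ on $X_t\times\PP^{n-3}$ is nef if and only if $t\notin\Sigma$.
\end{corollary}

\begin{proof}
Let $\pi$ be the projection to $X_t$, and let $V\subseteq X_t\times\PP^{n-3}$ be a subvariety of dimension $p$. Cutting $V$ with general hyperplanes shows that $\pi_*(h^{p-2}\cdot V)$ is the class of an effective divisor, possibly zero. We have
$$
(\gamma_t\times h^{p-2})\cdot V=\gamma_t\cdot\pi_*(h^{p-2}\cdot V),
$$
so the product class is nef if $\gamma_t$ is nef. For the converse, take $V=V_0\times\PP^{p-2}$, where $V_0$ is a prime divisor on $X_t$ and $\PP^{p-2}\subseteq\PP^{n-3}$ is a linear subspace.
\end{proof}

\begin{remark}
For very general $t$, no positive multiple of $\gamma_t$ is the class of an irreducible curve moving in a family which covers $X_t$. Otherwise, after a finite base change, such a family would spread out over a Zariski open subset of $T$, and $\Sigma$ would be finite. In particular, although $\xi^3=0$ and $\xi^2$ is rational, nonzero, and nef, the class $\xi^2$ is not proportional to the general fiber of any fibration of $X_t$ over a surface. This is in contrast with a semiample divisor of Iitaka dimension two, whose square is a multiple of the general fiber of its Iitaka fibration.
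\end{remark}

\begin{thebibliography}{BDPP}

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un, and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre, and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308.

\bibitem[Br]{Bruce} J. Bruce, \emph{A tropical viewpoint on the Nagata--Biran--Szemberg conjecture}, arXiv:2610.41931.

\bibitem[CPW]{CPW} S. R. Choi, J. Park, and J. Won, \emph{Okounkov bodies associated to abundant divisors and Iitaka fibrations}, arXiv preprint, 2017.

\bibitem[D]{Dum} M. Dumnicki, \emph{Cutting diagram method for systems of plane curves with base points}, Ann. Polon. Math. \textbf{90} (2007), 131--143.

\bibitem[H]{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

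\bibitem[I1]{Ito1} A. Ito, \emph{Okounkov bodies and Seshadri constants}, Adv. Math. \textbf{241} (2013), 246--262.

\bibitem[I2]{Ito2} A. Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[KK]{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem[LU]{LU} A. Laface and L. Ugaglia, \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones}, arXiv:2612.07738.

\bibitem[Lan1]{Langer1} A. Langer, \emph{On positivity and semistability of vector bundles in finite and mixed characteristics}, arXiv:1301.4450.

\bibitem[Lan2]{Langer2} A. Langer, \emph{Generic positivity and foliations in positive characteristic}, Adv. Math. \textbf{277} (2015), 1--23.

\bibitem[Laz]{pos} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

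\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[LX]{LX} B. Lehmann and J. Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory \textbf{13} (2019), 1243--1279.

\bibitem[Le]{Les} J. Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem[O1]{OAI1} OpenAI, \emph{Maximal Seshadri constants on arbitrary polarized surfaces}, preprint, 2026, \url{github.com/openai/math}.

\bibitem[O2]{OAI2} OpenAI, \emph{Maximal multipoint Seshadri constants in higher dimensions}, preprint, 2026, \url{github.com/openai/math}.

\bibitem[PS]{PS} L. Pan and J. Shen, \emph{An example on volumes jumping over Zariski dense set}, arXiv:1309.7535.

\end{thebibliography}

\end{document}
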